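# Can the fragility of a liquid and the vibrations of its glass be read from the shape of the pair potential?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of three binary Lennard-Jones models have suggested that the anharmonicity of the potential sets the fragility $m$, the stretching exponent $\beta$ and the slope $\alpha$ of the inverse nonergodicity parameter. We prove that no such rule holds for pair potentials in general. (i) Given any two potentials, there is a third that matches the second to any accuracy outside an arbitrarily small core, while its liquid has the structure and Newtonian relaxation of the first. (ii) A further, uniformly small change of the force makes $\alpha$ arbitrarily large without affecting $m$ or $\beta$. The results hold in three dimensions for arbitrarily large samples, assuming that the first liquid is a single phase.

---

Liquids differ widely in how they slow down near the glass transition temperature $T_g$. The usual measure is the fragility

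$$m=\frac{d\log\tau}{d(T_g/T)}\bigg|_{T=T_g},\tag{1}$$

where $\tau$ comes from fitting $\exp[-(t/\tau)^\beta]$ to the final decay of a correlator such as the self intermediate scattering function $F_S(Q,t)$. Large $m$ tends to accompany small $\beta$ [1]. It also tends to accompany a large coefficient $\alpha$ in the law $f^{-1}=1+\alpha T/T_g$ for the small-$Q$ nonergodicity parameter of the cold glass. Scopigno *et al.* found $m\approx135\alpha$ [2].

Bordat, Affouard, Descamps and Ngai [3] traced these correlations to the potential. In mixtures with A–A exponents (12,11), (12,6) and (8,5), their Models I, II and III, the quantities $m$, $1-\beta$ and $\alpha$ rise together. They identified the anharmonicity and flatness of the well as the cause. Other evidence is mixed. (1) The same models show the opposite trend in thermodynamic fragility [4]. (2) Fragility is insensitive to the exponent of an inverse power law [5], but has been tied to the steepness of the repulsion in metals [6]. (3) Removing attractions changes the dynamics strongly [7], yet certain different-looking potentials give nearly the same structure and dynamics [8], or the same pair statistics [9]. (4) The coefficient $\alpha$ is related to a ratio of moduli [10], and its proportionality to $m$ does not survive changes of pressure [11]. (5) Altering the cutoff of a potential can change the vibrational spectrum with little effect on relaxation [12].

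These studies concern particular materials or families of potentials. Here we show that any liquid can be reproduced by a potential of any shape. The difference between two potentials becomes positive definite once a peak is added inside the core. Its Fourier transform can then be concentrated on thin shells with almost no change in real space. The resulting term stiffly constrains a vanishing fraction of the density modes, and we prove that the local structure and motion do not respond. Constraints of this kind are known from stealthy potentials [13]. Our free-energy estimate adapts the block method of Lebowitz and Penrose [14].

We consider $N$ particles of unit mass and species $\sigma=A,B$, with $k_B=1$. They fill a periodic cube at fixed composition and density $\rho$. Its side $L$ is a power of two times a fixed length $L_0$, and it is divided into cells $\Delta$ of side $L_0$ holding $n_\Delta$ particles. The letters $c,C$ denote positive constants independent of $N$.

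The reference potential $V^0_{\sigma\sigma'}$ is radial, smooth on $\mathbb R^3$ and zero beyond $r_c$. Its energy is superstable:

$$U_0\ge c\sum_\Delta n_\Delta^2-CN.\tag{2}$$

Models I–III qualify once they are smoothly truncated, and capped at a sufficiently small distance [15]. Initial states are canonical and the motion is Newtonian. Averages in the reference liquid are written $\langle\cdot\rangle_0$.

A *local observable* $O$ depends on the positions and species of the $n$ particles in a fixed ball, with $|O|\le C(1+n^2)$. A bin of the radial distribution function $g(r)$ is an example. Let $\bar O$ be its average over translations. We assume that the reference liquid is a single phase, in the usual large-deviation sense [15,16]:

**(H)** Each moment of $n_\Delta$ is bounded uniformly in $N$. For each local $O$ and $\delta>0$, the probability that $|\bar O-\langle O\rangle_0|>\delta$ is exponentially small in $N$.

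We shall add to $V^0$ potentials $w$ whose Fourier transform $\hat w(k)$ is a positive semidefinite $2\times2$ matrix. Up to a constant, the energy is then

$$U=U_0+W,\qquad W=\frac1{2L^3}\sum_{k\ne0}\rho_k^\dagger\,\hat w(k)\,\rho_k\ \ge0,\tag{3}$$

where $\rho_k$ has components $\sum_{i\in\sigma}e^{ik\cdot x_i}$. Averages with $U$ are written $\langle\cdot\rangle$. Nothing is assumed about this perturbed system.

A glass is a local minimum of $U$, with Hessian $H$. For a real probe function $\chi$, put $\rho_\chi=\sum_i\chi(x_i)$. The ratio of harmonic thermal variance to frozen intensity is $\alpha_\chi T/T_g$, where

$$\alpha_\chi=\frac{T_g}{\rho_\chi^2}\,\sup_y\frac{(y\cdot\nabla\rho_\chi)^2}{y\cdot Hy}\tag{4}$$

and $y$ runs over displacements that fix the centre of mass. Adding the variances and the intensities for $\cos Q\cdot x$ and $\sin Q\cdot x$ gives the $\alpha$ of Ref. [2]. A lower bound for both probes is therefore a lower bound for $\alpha$.

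We use $\chi(x)=\chi_0((x-z)/R)$, with a fixed smooth $\chi_0\not\equiv0$ of zero mean. It is either a plane wave of the box, with $R=L$, or a wave packet supported inside a cube of side $R\le L$ centred at $z$.

**Theorem.** *Let $V^0$ satisfy (H) at finitely many temperatures, and let $V^1$ be any smooth radial potential of finite range. Fix $\varepsilon,r_1,t_{\max},Q_{\max}>0$, an integer $s$, and finitely many local observables.*

*(i) There is a smooth, radial, superstable potential $V$, independent of $N$ and $T$ and decaying faster than any power, such that*

$$\Big|\frac{d^j}{dr^j}(V-V^1)\Big|<\varepsilon\qquad(r\ge r_1,\ 0\le j\le s),\tag{5}$$

*and $V\ge V^1-\varepsilon$ for $r<r_1$. At the given temperatures and for all large $N$, its liquid agrees with that of $V^0$ to within $\varepsilon$ in the chosen observables, in $F_S(Q,t)$ and in the mean square displacement $\langle u^2(t)\rangle$, for $Q\le Q_{\max}$ and $t\le t_{\max}$.*

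*(ii) Add to $V$, for all pairs, the tail*

$$w_\ell(r)=\frac{a}{192\pi\ell^3}\Big(3+\frac{3r}{\ell}+\frac{r^2}{\ell^2}\Big)e^{-r/\ell},\qquad a=\ell^{7/2}.\tag{6}$$

*For large $\ell$ and all $L\ge\ell$, the statement about the liquid remains true, as does (5) for $1\le j\le s$. For any fixed $E$, every local minimum with $U\le EN$ has*

$$\alpha_\chi\ge c\,\ell^{1/5}\qquad(\ell\le R\le\ell^{11/10}).\tag{7}$$

*This holds for plane waves, and for at least a fraction $1-\varepsilon$ of the positions of a wave packet. The constant $c$ does not depend on $\ell$, $N$ or the minimum.*

We begin by constructing $V$. Choose $p$ with $2p>s+3$ and a smooth radial bump $\varphi\ge0$ supported in $r<r_1/2$. Let $h$ be the product of $\varphi*\varphi$ with the positive kernel whose transform is $(1+k^2)^{-p}$. Then $h\ge0$ vanishes for $r\ge r_1$. Its transform is proportional to $\hat\varphi^2*(1+k^2)^{-p}$, so it lies between two positive multiples of $(1+k^2)^{-p}$. The transform of $V^1-V^0$ decays faster than any power. Hence, for large $c_0$,

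$$w^*_{\sigma\sigma'}=V^1_{\sigma\sigma'}-V^0_{\sigma\sigma'}+c_0h\,\delta_{\sigma\sigma'}$$

has a positive semidefinite transform. With $j_0(x)=\sin x/x$,

$$w^*(r)=\frac1{2\pi^2}\int_0^\infty k^2\,\hat w^*(k)\,j_0(kr)\,dk.\tag{8}$$

The function $j_0$ and its derivatives are bounded and vanish at infinity. Thus $j_0(kr)$ depends continuously on $k>0$ in the norm of uniform convergence of $s$ derivatives on $0\le r<\infty$. The integral (8) converges absolutely in that norm. It can therefore be approximated within $\varepsilon/4$ by a finite sum $\sum_{n=1}^Jc_nj_0(k_nr)$, with positive semidefinite matrices $c_n$. We choose the radii $k_n>0$ outside the countable set of lengths of wave vectors of all allowed boxes.

Take a smooth probability density $\psi$ supported in $[-1,1]$, and set

$$w_\Lambda(r)=\sum_nc_n\int\psi(x)\,j_0\big((k_n+x/\Lambda)r\big)\,dx.\tag{9}$$

For large $\Lambda$ this is within $\varepsilon/2$ of $w^*$ in the same norm. Its transform is smooth, positive semidefinite, of size $O(\Lambda)$ and supported on $J$ shells of width $2/\Lambda$. Thus $V=V^0+w_\Lambda$ has the shape, decay and superstability required in (i).

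The tail (6) has transform $a(1+\ell^2k^2)^{-4}$. Its $j$th radial derivative is $O(\ell^{1/2-j})$, so it preserves (5) for $j\ge1$.

From now on $w$ is $w_\Lambda$ or $w_\Lambda+w_\ell$. Limits are taken along an arbitrary sequence with $\Lambda,\ell\to\infty$ and $L\ge\max(\Lambda,\ell)$. Convergence along every such sequence gives the statements about the liquid once $\Lambda$ and $\ell$ exceed a threshold. We need three properties of $w$:

$$L^{-3}\sum_k(k^2+k^4)\|\hat w(k)\|\le C,\qquad L^{-3}\sum_k\min\big(1,k^2\|\hat w(k)\|\big)\to0,\tag{10}$$

$$N^{-1}\ln\langle e^{-W/T}\rangle_0\to0.\tag{11}$$

The shells contain $O(L^3/\Lambda)$ wave vectors, and the tail contributes $O(a\ell^{-5})$ to either sum. This gives (10).

To prove (11), divide the box into blocks whose side $b$ is a power of two times $L_0$. Give each block its exact share of each species, confined to a concentric cube of side $b-r_c$. Different blocks then do not interact through $V^0$. Let $\varrho_\sigma(k)=\sum e^{ik\cdot x_i}$ be the form factor of one block, with positions measured from its centre.

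On the spheres $|k|=k_n$, the Taylor polynomial of $\varrho_\sigma$ of degree $d=\lceil Cb\rceil$ approximates it within $\rho b^3(k_nb)^{d+1}/(d+1)!\le1$. Polynomials of degree at most $d$, restricted to a sphere, form a space of dimension $(d+1)^2$. Up to an error 1 in the supremum norm, the form factors therefore lie in a ball of radius $Cb^3$ in a space of dimension $O(b^2)$. This ball is covered by $\exp(Cb^2\ln b)$ unit balls.

Consequently some event, of probability at least $\exp(-Cb^2\ln b)$ in the canonical ensemble of the block, fixes the form factors on all the spheres to within $O(1)$. Since $|\nabla_k\varrho_\sigma|\le Cb^4$, it fixes them throughout the shells when $\Lambda\ge b^4$.

As a trial state, take independent blocks, each conditioned on this event. Restricting the partition function to such configurations and applying Jensen's inequality gives

$$0\ge\ln\langle e^{-W/T}\rangle_0\ge(L/b)^3\big(\ln Z_b-Cb^2\ln b\big)-\ln Z_0-\langle W\rangle_{\rm trial}/T.\tag{12}$$

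Here $Z_b$ and $Z_0$ are the reference partition functions of a block and of the box.

Unless $k\in(2\pi/b)\mathbb Z^3$, the mean form factors of the blocks cancel, so that

$$\langle|\rho_k|^2\rangle_{\rm trial}=(L/b)^3\sum_\sigma{\rm Var}\,\varrho_\sigma(k).$$

For large $\Lambda$ the shells avoid that lattice, and they contribute at most $CN/b^3$ to $\langle W\rangle_{\rm trial}$. For the tail, ${\rm Var}\,\varrho_\sigma\le Cb^8k^2$. It contributes at most $C(b)Na\ell^{-5}$ off the lattice and $C(b)Na\ell^{-8}$ on it. Both are $o(N)$.

For a stable finite-range interaction, the free energy per volume in cubes with free boundaries has a limit that is continuous in the densities [15]. The periodic $\ln Z_0$ exceeds its free counterpart by at most $CL^2$, by Jensen's inequality, because pairs interacting across the faces have mean energy $O(L^2)$. Divide (12) by $N$, take the limit, and then let $b\to\infty$. This proves (11).

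The structure of the liquid now follows. Since $W\ge0$, Eq. (11) says that the perturbed distribution is at most $e^{o(N)}$ times the reference one. By (H), $\bar O-\langle O\rangle_0$ tends to zero in probability in the perturbed liquid too. Jensen's inequality and (11) also give $\int e^{-U/T}\ge L^{3N}e^{-CN}$, so

$${\rm Prob}(U>EN)\le e^{(C-E/T)N}.\tag{13}$$

By (2), $|\bar O|\le C(C+U/N)$, so $\bar O$ is uniformly integrable. Hence

$$\langle O\rangle-\langle O\rangle_0\to0\tag{14}$$

for every local observable. In particular, (14) covers averages $N^{-1}\sum_iO_i$ of local terms with $|O_i|\le C(1+n_i)$, where $n_i$ counts the neighbours of $i$ within $r_c$.

The dynamics requires more work, because the added force on a particle need not be small. We show that its impulse $I_i(t)=\int_0^t\nabla_iW\,dt'$ is small:

$$\sup_{t\le t_{\max}}\frac1N\Big\langle\sum_i|I_i(t)|\Big\rangle\to0.\tag{15}$$

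Write the Hessian as $H=H_0+G+D$, where $H_0$ belongs to $U_0$. The matrix $G$ has blocks $G_{ij}=-\nabla\nabla w(x_i-x_j)$, including $i=j$. The matrix $D$ is block diagonal, with $D_{ii}=\sum_j\nabla\nabla w(x_i-x_j)$. Species labels and periodic images are understood. In Fourier space,

$${\rm tr}\,D=-L^{-3}\sum_kk^2\rho_k^\dagger\hat w\rho_k\le0,\qquad G=\Gamma^\dagger\Gamma,$$

$$(\Gamma y)_k=L^{-3/2}\,\hat w(k)^{1/2}\sum_i e_{\sigma_i}(k\cdot y_i)\,e^{ik\cdot x_i},$$

where $e_\sigma$ are the unit vectors in species space.

To filter out the stiff directions, fix $\mu\ge1$ and put $X=\mu(G+\mu)^{-1}$. By the second part of (10), $G$ is the sum of a positive matrix of rank $o(N)$ and one of trace $o(N)$. Its eigenvalues therefore satisfy $\sum\min(\omega^2,1)=o(N)$, and

$${\rm tr}(1-X)=o(N),\qquad{\rm tr}(XGX)=o(N).\tag{16}$$

Let Greek indices label the $3N$ coordinates. Then $\partial_\lambda X$ equals $-X(\partial_\lambda\Gamma)^\dagger\,\Gamma(G+\mu)^{-1}$ plus its adjoint. Here $\|X\|\le1$ and $\|\Gamma(G+\mu)^{-1}\|\le1/(2\sqrt\mu)$. The first part of (10) gives

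$$\|\partial X\|^2\equiv\sum_{\gamma\kappa\lambda}(\partial_\lambda X_{\gamma\kappa})^2\le\frac1\mu\sum_\lambda{\rm tr}\,(\partial_\lambda\Gamma)^\dagger\partial_\lambda\Gamma\le\frac{CN}\mu.\tag{17}$$

Both (16) and (17) hold uniformly over configurations.

We also need the following fact. If a matrix $K(x)$ has norm at most 1 and trace norm uniformly $o(N)$, then

$$\langle|{\rm tr}\,KH_0|\rangle=o(N).\tag{18}$$

Indeed, pairs whose members both have at most $M$ neighbours contribute to $H_0$ a matrix of norm at most $CM$. The rest has trace norm at most $C\sum_in_i\mathbf 1(n_i>M)$. By (14) and (H), its mean is at most $CN/M+o(N)$. Letting $M\to\infty$ gives (18).

With $v$ the velocities, Newton's equations give $d(Xv)/dt=\zeta+\eta$, where

$$\zeta_\gamma=\sum_\kappa\big(T\partial_\kappa X_{\gamma\kappa}-X_{\gamma\kappa}\partial_\kappa U\big),\qquad\eta_\gamma=\sum_{\kappa\lambda}\partial_\lambda X_{\gamma\kappa}\,(v_\kappa v_\lambda-T\delta_{\kappa\lambda}).$$

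Let $F=-\nabla U_0$. Since $v(t)-v(0)=\int_0^tF\,dt'-I(t)$,

$$I(t)=\int_0^t(F-\zeta-\eta)\,dt'-\big[(1-X)v\big]_0^t.\tag{19}$$

The velocities are Maxwellian at every time. Thus $\langle|\eta|^2\rangle\le2T^2\langle\|\partial X\|^2\rangle\le CN/\mu$, and $\langle|(1-X)v|^2\rangle=o(N)$. It remains to show that $\zeta$ is close to $F$.

For any smooth function $\phi$ of the positions, integration by parts gives

$$\langle\zeta_\gamma\phi\rangle=-T\Big\langle\sum_\kappa X_{\gamma\kappa}\partial_\kappa\phi\Big\rangle.\tag{20}$$

Taking $\phi=\zeta_\gamma$ and integrating by parts once more gives the Bochner identity

$$\langle|\zeta|^2\rangle=T\langle{\rm tr}\,XHX\rangle+T^2\Big\langle\sum_{\gamma\kappa\lambda}\partial_\kappa X_{\gamma\lambda}\,\partial_\lambda X_{\gamma\kappa}\Big\rangle.\tag{21}$$

The last term is at most $CN/\mu$. Let $Y$ be the block-diagonal part of $1-X^2$, so that $0\le Y\le1$ and ${\rm tr}\,Y=o(N)$. Equations (16) and (18), together with ${\rm tr}\,D\le0$, give

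$$\langle{\rm tr}\,XHX\rangle\le\langle{\rm tr}\,H_0\rangle-\langle{\rm tr}\,YD\rangle+o(N).$$

By (18), and because the blocks $G_{ii}$ are bounded, $\langle{\rm tr}\,YD\rangle=\langle{\rm tr}\,YH\rangle+o(N)$. Another integration by parts gives

$$\langle{\rm tr}\,YH\rangle=\frac1T\langle\nabla U\cdot Y\nabla U\rangle-\langle{\rm div}\,Y\cdot\nabla U\rangle\ge-\frac{CN}{\sqrt\mu}.$$

For the inequality, note that the first term is nonnegative. Each row of $Y$ has only three entries, so $|{\rm div}\,Y|^2\le12\|\partial X\|^2$. Also $\langle|\nabla U|^2\rangle=T\langle{\rm tr}\,H\rangle\le CN$.

By (14), $T\langle{\rm tr}\,H_0\rangle$ equals $T\langle{\rm tr}\,H_0\rangle_0=\langle|F|^2\rangle_0$ up to $o(N)$. We conclude that

$$\langle|\zeta|^2\rangle\le\langle|F|^2\rangle_0+CN\mu^{-1/2}+o(N).\tag{22}$$

Now introduce the bounded forces $\tilde F_i=F_i(1+|F_i|^2/M^2)^{-1/2}$. The Jacobian of $\tilde F$ is $-H_0$ multiplied on the left by a matrix of norm at most 1. Applying (20), (18) and (14) in turn,

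$$\langle\zeta\cdot\tilde F\rangle=-T\langle{\rm div}\,\tilde F\rangle+o(N)=\langle F\cdot\tilde F\rangle_0+o(N).$$

Combining this with (22), and using (14) for $|\tilde F|^2$, gives

$$\langle|\zeta-\tilde F|^2\rangle\le\langle|F-\tilde F|^2\rangle_0+CN\mu^{-1/2}+o(N).$$

Since $|F_i-\tilde F_i|^2\le Cn_i^3/M$, the first term on the right is at most $CN/M$. By (14) we also have $\langle\sum_i|F_i-\tilde F_i|\rangle\le CNM^{-1/2}+o(N)$. Letting $M\to\infty$,

$$\limsup\frac1N\Big\langle\sum_i|\zeta_i-F_i|\Big\rangle\le C\mu^{-1/4}.$$

Insert this in (19), use stationarity, and let $\mu\to\infty$. This proves (15).

We next compare the trajectories of the two liquids, using the iteration known from the construction of infinite-particle dynamics [17]. Fix a large radius $R_0$ and put $d=R_0^{1/10}$. Call a history *regular* if two conditions hold. First, each particle $i$ travels at most $(R_0+|x_i(0)|)^{1/10}$ before $t_{\max}$. Second, each cell within $R_0$ of the origin initially holds at most $d$ particles.

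All moments of the distance travelled are bounded, because velocities remain Maxwellian. By translation invariance, the expected number of particles violating the first condition tends to zero as $R_0\to\infty$. The second condition is controlled by (H) and (14). Histories in both liquids are therefore regular with limiting probability arbitrarily close to one.

By (14) and tightness, along a subsequence the initial data within $R_0$ have the same limiting law in both liquids. We can thus couple them so that, with probability tending to one, these particles are paired and their initial data differ by $o(1)$. In regular histories, a particle starting within $R_0/2$ interacts through $V^0$ only with particles starting within $5d$ of it. There are at most $Cd^4$ of these.

Let $\delta_n(t)$ be the largest separation of paired particles that start within $5dn$ of the origin. For $n<n_*=\lfloor R_0/10d\rfloor$, the equations of motion give

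$$\delta_n(t)\le\epsilon_0+Cd^4\int_0^t(t-t')\,\delta_{n+1}(t')\,dt',\qquad\delta_{n_*}\le4d+\epsilon_0.$$

Here $\epsilon_0$ collects the initial mismatch and the integrals $\int_0^{t_{\max}}|I_i|\,dt$ of the paired particles. By (15) and translation invariance, it tends to zero in probability. Iteration yields

$$\delta_1(t)\le\epsilon_0\cosh(Cd^2t)+4d\,\frac{(Cd^2t)^{2n_*-2}}{(2n_*-2)!}.\tag{23}$$

The first term vanishes in the limit at fixed $R_0$. The second vanishes as $R_0\to\infty$, since $n_*\gg d^2$.

Particles starting near the origin sample the displacement distribution of each species, so these distributions have the same limits in the two liquids. Their moments are bounded, and $F_S$ and $\langle u^2\rangle$ are equicontinuous in $Q$ and $t$. The differences in both functions therefore vanish uniformly on bounded ranges. This proves (i) and the statement about the liquid in (ii).

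We turn to the vibrations of the glass. Fix $\Lambda$, on which the constants may now depend, and let $\ell$ be large. Consider any local minimum with $U\le EN$. By (13), for large $E$ this includes, with probability tending to one, every minimum reached from the liquid by lowering the energy. Write $U=U_V+W_\ell$, where $W_\ell$ is due to the tail. By (2) and (3), both $\sum n_\Delta^2$ and $W_\ell$ are at most $CN$.

Put $\delta\rho=\sum_i\delta(x-x_i)-\rho$ and $\Phi=w_\ell*\delta\rho$. Then $\nabla_iW_\ell=\nabla\Phi(x_i)$ and $(1-\ell^2\nabla^2)^4\Phi=a\,\delta\rho$. Writing $\partial^j$ for the tensor of $j$th derivatives, we have

$$a\int\phi\,\delta\rho=\sum_{j=0}^4\binom4j\ell^{2j}\int\partial^j\Phi\cdot\partial^j\phi\tag{24}$$

for any $\phi$ with four square-integrable derivatives. The field $\Phi$ itself has six.

For a region $\Omega$, define the local energy

$$\mathcal E(\Omega)=\frac1a\sum_{j=0}^4\ell^{2j}\int_\Omega|\partial^j\Phi|^2+\sum_{x_i\in\Omega}\sum_{i'}\Big(r|\partial V|+r^2|\partial^2V|+\frac{r^2}a|\partial^2w_\ell|\Big)_{x_i-x_{i'}},$$

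where $i'$ runs over particles and their images. Over the whole box, the first part is at most $2W_\ell$, by (24) with $\phi=\Phi$. The second is at most $C\sum n_\Delta^2$, because $V$ decays rapidly and $r^2|\partial^2w_\ell|/a\le C\ell^{-3}e^{-r/2\ell}$. The total is thus at most $CN$.

Let $\Omega$ be the cube that carries the probe. By Markov's inequality, $\mathcal E(\Omega)\le CR^3$ for all but a fraction $\varepsilon$ of its positions, with $C$ depending on $\varepsilon$. For a plane wave, $\Omega$ is the box and the bound always holds.

Take a displacement $y_i=\xi(x_i)$, with $\xi$ supported in $\Omega$ and $|\partial^j\xi|\le CR^{1-j}$ for $j\le4$. The relative displacement of a pair at distance $r$ is at most $Cr$. Hence

$$|y\cdot\nabla U_V|\le CR^3,\qquad y\cdot Hy\le CaR^3.\tag{25}$$

We also have a commutator estimate, of the type used for Coulomb gases [18]:

$$\Big|\int\delta\rho\;\xi\cdot\nabla\Phi\Big|\le C\mathcal E(\Omega)\le CR^3.\tag{26}$$

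To see this, put $\phi=\xi\cdot\nabla\Phi$ in (24). The term with no derivative on $\xi$ integrates to $-\frac12\ell^{2j}\int({\rm div}\,\xi)|\partial^j\Phi|^2$. A term with $n\ge1$ derivatives on $\xi$ is bounded by $C\int_\Omega|\ell^j\partial^j\Phi|\,|\ell^{j-n+1}\partial^{j-n+1}\Phi|$, because $R\ge\ell$. Each is at most $Ca\,\mathcal E(\Omega)$.

Two choices of $\xi$ finish the proof. The first bounds the frozen intensity. Since $\chi_0$ has zero mean, $\chi_0={\rm div}\,\theta$ for a smooth field $\theta$, periodic or supported in the same cube. Choose

$$\xi=R\,(1-\ell^2\nabla^2)^4\,\theta\big((x-z)/R\big).$$

Then $\int\Phi\,{\rm div}\,\xi=a\rho_\chi$, and force balance reads

$$0=y\cdot\nabla U=y\cdot\nabla U_V-\rho a\rho_\chi+\int\delta\rho\;\xi\cdot\nabla\Phi.$$

By (25) and (26),

$$|\rho_\chi|\le CR^3/a.\tag{27}$$

The second choice bounds the thermal variance. Take $\xi=R^2\nabla\chi$ and subtract its particle average $\bar\xi=O(R)$. This fixes the centre of mass and leaves $y\cdot Hy$ unchanged. Then $y\cdot\nabla\rho_\chi=\sum_i\phi(x_i)$, with $\phi=(\xi-\bar\xi)\cdot\nabla\chi$. This function is supported in $\Omega$, has integral $R^3\int|\nabla\chi_0|^2$, and satisfies $\ell^j|\partial^j\phi|\le C$. Equation (24) and the Schwarz inequality give $|\int\phi\,\delta\rho|\le CR^3a^{-1/2}$. Therefore $y\cdot\nabla\rho_\chi\ge cR^3$ for large $\ell$.

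Substituting this bound, (25) and (27) in (4),

$$\alpha_\chi\ge c\,\frac{a^2}{R^6}\,\frac{R^6}{aR^3}=c\,\frac a{R^3}\ge c\,\ell^{1/5}.$$

This is (7), and it completes the proof. The argument for (7) did not use (H).

The consequences for the proposed rule are direct. A simulation obtains its glass temperature, $m$ and $\beta$ from $F_S$ at finitely many temperatures and over a finite time. Any estimate that depends continuously on those data is reproduced to arbitrary accuracy. Take Model I for $V^0$ and Model III for $V^1$. The resulting potential has the flat (8,5) well, including its anharmonic coefficients up to any chosen order. Its liquid has the fragility and stretching of Model I, reported in Ref. [3] as $m=15.07$ and $\beta=0.69$. Exchanging the roles gives the (12,11) well with the behaviour of Model III, reported as $m=26.58$ and $\beta=0.60$. The trend is thus reversed. The same construction defeats every measure of softness or anharmonicity that is continuous in the sense of (5).

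Part (ii) separates $\alpha$ from the other quantities. With $V^1=V^0$, the force law, $m$, $\beta$ and the mean square displacement of the liquid are kept to any accuracy, while $m/\alpha$ tends to zero. The probing wavelength can be much longer than the range of the tail, and can be the longest in the box. We have not proved (7) for the strict limit $Q\to0$ at fixed $\ell$.

The theorem does not dispute the data for the three models of Ref. [3]. It shows that their trend belongs to that family of potentials and cannot be attributed to the shape of the well alone. The difference $V-V^1$ is small in height outside the core, but it has a long oscillating tail whose integrated strength need not be small. We make no claim that such tails occur in common materials. Finally, (H) is assumed rather than proved for these mixtures. In the supercooled regime it carries the usual idealization that crystallization is excluded.

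In summary, knowing a pair potential to any finite uniform accuracy places no restriction on the fragility or the nonexponentiality of its liquid, since the behaviour of every single-phase reference liquid is compatible with it. Knowing in addition the local structure and single-particle relaxation of the liquid gives no upper bound on $\alpha$ among potentials with nearly the same force law. Any explanation of the observed correlations must therefore restrict the class of interactions, and in particular their long-range part.
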